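\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A positivity preserving Dean--Kawasaki equation with superpolynomial accuracy at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

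\begin{abstract}
We construct a closed, finite-dimensional stochastic equation for a probability density that approximates the empirical measure of $N$ Brownian particles, with or without smooth mean-field interaction, to every order in $1/N$. No lower bound on the density is needed: the initial configuration may contain vacuum and isolated particles. The equation is the spectral Galerkin discretization of the Dean--Kawasaki equation, with the positive part of the solution replaced by the conditional mean density given the resolved modes. It is well posed and reversible, and it preserves positivity and mass. An arbitrarily small power of $N$ as the number of modes suffices for a superpolynomial weak error. Exponential moments at large deviation speed are reproduced with a superpolynomially small relative error. This answers a question of Damnjanovi\'c, Djurdjevac and Perkowski.

\smallskip\noindent\textbf{MSC Classification:} 60H15, 60H35, 60J60, 60F10, 60K35
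\end{abstract}

\section*{Introduction}

The Dean--Kawasaki equation
\begin{equation}\label{eq:DK}
\dd\rho=\frac12\Delta\rho\,\dd t+\nabla\cdot(\rho\nabla h[\rho])\,\dd t+\frac1{\sqrt N}\nabla\cdot(\sqrt\rho\,\dd W)
\end{equation}
is meant to describe the density of $N$ diffusing particles on $\T^d$, including its fluctuations. Here $h[\rho]$ is the mean-field potential and $W$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$. The equation has two derivations. Dean~\cite{Dea96} found it as an identity for the empirical measure. Kawasaki~\cite{Kaw94} found it for a coarse-grained density, assuming that the unresolved degrees of freedom are in local equilibrium. Konarovskyi, Lehmann and von Renesse~\cite{KLvR19,KLvR20} proved that all martingale solutions are empirical measures. A mesoscopic model in Kawasaki's sense must therefore differ from~\eqref{eq:DK}. One would like it to be a closed equation with far fewer than $N$ degrees of freedom, to take values in the probability densities, and to reproduce the statistics of the particles to high order.

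The known models meet the last two requirements separately. Positivity holds for the It\^o equations with truncated noise of~\cite{DKP24,DJP26}, whose weak error is $O(N^{-1-2/(d+2)}\log N)$. It also holds for the Stratonovich equations of Fehrman and Gess~\cite{FG23,FG24}, which have the correct large deviations. Arbitrarily high order is reached by the finite difference schemes of~\cite{CF23,CFIR26} and the discontinuous Galerkin scheme of~\cite{ACS26}. These schemes can become negative, and their analysis requires a density bounded away from zero. Hybrid particle--continuum algorithms for low densities were proposed in~\cite{DAB25}.

Damnjanovi\'c, Djurdjevac and Perkowski~\cite{DDP26} showed that the lower bound on the density is not an artifact of the proofs. Their spectral regularization converges superpolynomially if the initial density is bounded below. If it vanishes somewhere, their upper bound is no better than $N^{-3/2}$, and in an example they prove a polynomial lower bound. They ask whether some positivity preserving approximation has a higher order than that of~\cite{DKP24}.

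We show that the order of a positivity preserving approximation is unlimited, also in the presence of vacuum. Let $\Pi$ be the projection onto the space $V_L$ of trigonometric polynomials of degree at most $L$ in each variable. Without interaction, our equation reads
\begin{equation}\label{eq:intro}
\dd v_t=\frac12\Delta v_t\,\dd t+\frac1{\sqrt N}\Pi\nabla\cdot(\sqrt{u_t}\,\dd W_t),\qquad u_t=R[v_t].
\end{equation}
The spectral Galerkin scheme of~\cite{DDP26} is the choice $R[v]=v^+$. Taking the positive part changes the resolved modes, and this causes the error at low density. We take instead for $R[v]$ the mean of the empirical measure of $N$ uniform points, conditioned on its projection being $v$. This is a probability density with $\Pi R[v]=v$, and it is an exact version of Kawasaki's local equilibrium closure.

Our first result, Theorem~\ref{thm:wp}, is that~\eqref{eq:intro} and its interacting version can be solved for all times. Weak solutions exist as soon as there is one particle per mode. For $N\gtrsim L^{d+1}$ there is a unique strong solution, it never reaches the boundary of the domain of $R$, and it is reversible. The closure can also be modified so that the equation is the ordinary spectral Galerkin scheme whenever $\min v\gtrsim L^d/N$ (Proposition~\ref{prop:bulk}).

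The density $u$ satisfies the martingale problem for~\eqref{eq:DK} exactly, but only for test functions in $V_L$. Our other results say that every probability-valued process with this property is close in law to the empirical measure $\mu$. For independent particles, Theorem~\ref{thm:free} bounds the error in the Laplace transform uniformly in time, and shows that all space-time correlations of total degree at most $L$ are exact. Theorem~\ref{thm:main} covers interacting particles and nonlinear path functionals $\Phi$. With $L=\lceil N^\theta\rceil$ for an arbitrarily small $\theta>0$, it gives for smooth $\Phi$ and every $r$
\begin{equation}\label{eq:intro-result}
\E[\Phi(u)]-\E[\Phi(\mu)]=O(N^{-r}),\qquad
\frac{\E[e^{N\Phi(u)}]}{\E[e^{N\Phi(\mu)}]}=1+O(N^{-r}),
\end{equation}
uniformly in the initial configuration. The second estimate concerns events of exponentially small probability, and it controls the prefactor as well as the exponential rate. It needs no convexity or smallness of $\Phi$ or of the interaction. Thus a single model passes the three tests by which regularizations of~\eqref{eq:DK} are usually judged: weak error, large deviations, and fluctuation--dissipation balance.

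Closing an equation by conditional expectations is an old idea. It underlies Zwanzig's projection method, Gy\"ongy's mimicking theorem~\cite{Gyo86} and the effective dynamics of Legoll and Leli\`evre~\cite{LL10}, see also~\cite{LZ19}. For particle densities it is used formally in~\cite{TED15}, and $R$ is a finite-$N$ relative of the entropy closures of kinetic theory~\cite{Lev96}. The error estimates of~\cite{LL10,LZ19} assume fast mixing on the level sets of the coarse variable, which we do not use. We rely on positivity and on the Laplace duality of~\cite{KLvR19,DKP24,DDP26}. Nonlinear functionals are reduced to linear ones by a Hubbard--Stratonovich transformation and a saddle point expansion. See~\cite{BB90} for the Laplace method for mean-field diffusions.

The results have limits. At low density, $R$ is a ratio of convolution powers, and we give no fast algorithm for evaluating it. Uniqueness is proved only for $N\gtrsim L^{d+1}$. The potentials are smooth, and with interaction the time horizon is finite.

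Section~\ref{sec:main} states the results and derives the error estimates. Section~\ref{sec:wp} constructs the solution. Sections~\ref{sec:duality} and~\ref{sec:nonlinear} compare linear and nonlinear exponential functionals in the absence of interaction. Section~\ref{sec:bulk} treats the closure at high density, and the appendix contains a Gaussian estimate.

\paragraph{Notation}
We write $\T^d=\R^d/\Z^d$, $\mathcal P$ for the probability measures on $\T^d$, and $p_t$ for the heat kernel of $\frac12\Delta$. For $x\in(\T^d)^N$ let $\mu_x=\frac1N\sum_i\delta_{x_i}$. The $C^\alpha$ are the usual H\"older spaces. For $\sigma>d/2$ we scale the Fourier norm of $H^\sigma(\T^d)$ so that $\|\varphi\|_\infty\le\|\varphi\|_{H^\sigma}$. For complex vectors, $z^2=z\cdot z$ without conjugation.

For $L\ge1$, let $V_L$ be the space of real trigonometric polynomials with frequencies $|k|_\infty\le L$, and let $\Pi$ be the $L^2$ projection onto it, extended to measures and complex functions. Let $n=(2L+1)^d-1$, and let $e=(e_1,\dots,e_n)$ be the orthonormal basis of sines and cosines of the mean-zero part of $V_L$. We identify $v=1+m\cdot e$ with $m\in\R^n$. By the Cauchy--Schwarz inequality,
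\begin{equation}\label{eq:proj}
\|\varphi-\Pi\varphi\|_\infty\lesssim L^{-\alpha}\|\varphi\|_{H^{\alpha+d}}.
\end{equation}

\section{Main results}\label{sec:main}

Let $U_1,U_2\in C^\infty(\T^d)$, with $U_2$ even, and set
\[
\mathcal H(\nu)=\langle\nu,U_1\rangle+\tfrac12\langle\nu,U_2*\nu\rangle,\qquad h[\nu]=U_1+U_2*\nu .
\]
The particles solve $\dd X^i_t=-\nabla h[\mu_t](X^i_t)\,\dd t+\dd B^i_t$, where $\mu_t=\mu_{X_t}$ and $B^1,\dots,B^N$ are independent Brownian motions. We call $U_1=U_2=0$ the \emph{free} case.

Let $\xi(x)=\Pi\mu_x$, which in coordinates is $\frac1N\sum_ie(x_i)$, and let $\mathcal K$ be the compact range of $\xi$. A configuration $x$ is \emph{regular} if no nonconstant $P\in V_L$ has $\nabla P(x_i)=0$ for all $i$. Equivalently, the differential of $\xi$ at $x$ is onto. Let $Y=(Y_1,\dots,Y_N)$ be uniform on $(\T^d)^N$ and assume $N>n$. By Lemma~\ref{lem:density}, regular configurations form an open set of full measure, and $e(Y_1)+\dots+e(Y_{N-1})$ has a density $q_{N-1}$. We take its continuous version if there is one. For $v=1+m\cdot e$ define
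\begin{equation}\label{eq:R}
R[v](z)=\frac{q_{N-1}(Nm-e(z))}{q_N(Nm)},\qquad q_N(s):=\int_{\T^d}q_{N-1}(s-e(z))\,\dd z .
\end{equation}
This is the conditional density of $Y_1$ given $\xi(Y)=v$. By exchangeability,
\begin{equation}\label{eq:cond}
R[\xi(Y)]=\E[\mu_Y\mid\xi(Y)],
\end{equation}
and in particular $\Pi R[\xi(Y)]=\xi(Y)$ almost surely. Let $D$ be the set of $v\in\mathcal K$ with $0<q_N(Nm)<\infty$ and $\Pi R[v]=v$. On $\mathcal K\setminus D$, which is a null set for the law of $\xi(Y)$, we set $R[v]=\mu_{x(v)}$ for a Borel selection $x(v)\in\xi^{-1}(v)$. Then $R[v]\in\mathcal P$ and $\Pi R[v]=v$ on all of $\mathcal K$.

Our model is
\begin{equation}\label{eq:model}
\dd v_t=\frac12\Delta v_t\,\dd t+\Pi\nabla\cdot\big(u_t\nabla\Pi h[v_t]\big)\dd t+\frac1{\sqrt N}\Pi\nabla\cdot(\sqrt{u_t}\,\dd W_t),\qquad u_t=R[v_t].
\end{equation}
A solution is a continuous $\mathcal K$-valued process, with $v_t\in D$ for almost every $t$, that satisfies this $n$-dimensional It\^o equation.

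\begin{theorem}[Well-posedness]\label{thm:wp}
\leavevmode
\begin{enumerate}
\item[i)] Let $N\ge(2L+1)^d$ and let $X_0$ have a density on $(\T^d)^N$. Then~\eqref{eq:model} has a probabilistically weak solution with $\operatorname{law}(v_0)=\operatorname{law}(\Pi\mu_0)$. For each $t\ge0$, almost surely $v_t\in D$, so that $u_t$ is a probability density.
\item[ii)] Let $N\ge2d(2L+1)^{d+1}$. Then $D$ is open and contains $\Pi\mu_x$ for every regular $x$. For every $v_0\in D$ there is a pathwise unique global strong solution, and it never leaves $D$. The probability density $u$ has paths in $C(\R_+,C^j(\T^d))$ for every integer $j<\frac{N-1}{2dL}-n$, in particular for $j=2$. The Markov process $v$ is reversible with respect to the probability density
\[
\pi(v)\propto e^{-2N\mathcal H(v)}q_N(Nm).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:wp}. It shows that in case ii) the forward equation of $v$ has Kawasaki's form
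\[
\partial_tP=\tfrac12\nabla_m\cdot\Big(a\big(\tfrac1N\nabla_mP+P\nabla_m\mathcal F\big)\Big),
\]
with mobility $a_{ij}(v)=\langle R[v],\nabla e_i\cdot\nabla e_j\rangle$ and free energy $\mathcal F(v)=2\mathcal H(v)-\frac1N\log q_N(Nm)$. The next result, proved in Section~\ref{sec:bulk}, shows that formula~\eqref{eq:R} is needed only when the density drops to a bounded number of particles per cell of side $1/L$.

\begin{proposition}\label{prop:bulk}
There is $C_d>0$ such that every $v\in V_L$ with $\int v=1$ and $\min v\ge C_dL^d/N$ equals $\Pi\mu_x$ for a regular configuration $x$. If $N\ge2d(2L+1)^{d+1}$, then $R$ can be modified on a compact subset of $D$ so that $R[v]=v$ for all such $v$. The modified $R[v]$ is still a probability density with $\Pi R[v]=v$, and Theorem~\ref{thm:wp}~ii) remains true, except for reversibility.
\end{proposition}

The error estimates use only the following property.

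\begin{definition}
A progressively measurable $\mathcal P$-valued process $u$ is an \emph{$L$-solution} if for every $\varphi\in V_L$
\[
M_t(\varphi)=\langle u_t-u_0,\varphi\rangle-\int_0^t\big\langle u_s,\tfrac12\Delta\varphi-\nabla\Pi h[u_s]\cdot\nabla\varphi\big\rangle\,\dd s
\]
is a continuous martingale with quadratic variation $\frac1N\int_0^t\langle u_s,|\nabla\varphi|^2\rangle\,\dd s$.
\end{definition}

Since $\Pi u_t=v_t$, all the processes $u$ constructed above are $L$-solutions. In the free case, so is $\mu$. From now on the initial configuration is deterministic.

Let $\chi\in C_c^\infty((-1,1)^d)$ be even and equal to $1$ near $0$, and let $K$ be the Fourier multiplier $\chi(k/L)$. It is bounded on $L^\infty$ uniformly in $L$, and $\|\varphi-K\varphi\|_\infty\lesssim L^{-\alpha}\|\varphi\|_{C^\alpha}$.

\begin{theorem}\label{thm:free}
In the free case, let $u$ be an $L$-solution with $\Pi u_0=\Pi\mu_0$.
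\begin{enumerate}
\item[i)] If $\varphi_j\in V_{L_j}$ with $L_1+\dots+L_J\le L$, then for all $t_1,\dots,t_J\ge0$
\[
\E\prod_{j=1}^J\langle u_{t_j},\varphi_j\rangle=\E\prod_{j=1}^J\langle\mu_{t_j},\varphi_j\rangle .
\]
\item[ii)] For $\alpha\ge1$ there are $c,C>0$, depending only on $\alpha,d,\chi$, such that for all $\varphi\in C^\alpha(\T^d,\C)$ with $\|\varphi\|_{C^\alpha}\le cN$
\[
\sup_{t\ge0}\big|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]\big|
\le Ce^{C\|\varphi\|_\infty}\Big(\|\varphi-K\varphi\|_\infty+\frac{\|\varphi\|_{C^\alpha}^2}{NL^\alpha}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $\mathcal Q_l$ be the span of $1$ and the monomials $\hat\nu(k_1)\cdots\hat\nu(k_i)$ with nonzero frequencies and $|k_1|_\infty+\dots+|k_i|_\infty\le l$. It is finite-dimensional. For $l\le L$ we apply It\^o's formula to such a monomial. The drift multiplies it by a constant. The quadratic variation replaces two factors $\hat\nu(k)\hat\nu(k')$ by a multiple of $\hat\nu(k+k')$. Hence there is a linear map $\mathcal A$, preserving each $\mathcal Q_l$ and the same for all free $L$-solutions, such that $F(u_t)-\int_0^t\mathcal AF(u_s)\,\dd s$ is a martingale for $F\in\mathcal Q_L$. It follows that
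\[
\E[F(u_t)\mid\mathcal F_s]=(e^{(t-s)\mathcal A}F)(u_s).
\]
Since $\mathcal Q_l\mathcal Q_{l'}\subset\mathcal Q_{l+l'}$, successive conditioning writes both sides of the claim as the same polynomial in $\Pi u_0=\Pi\mu_0$.

ii) We use the Cole--Hopf duality as in~\cite{DDP26}. The space $C^\alpha$ is a Banach algebra on which $p_s*$ is a contraction. For small $c$, the function $\varphi_s=N\log(p_s*e^{\varphi/N})$ is therefore defined by a convergent power series. It solves $\partial_s\varphi_s=\frac12\Delta\varphi_s+\frac1{2N}(\nabla\varphi_s)^2$, and $\E[e^{\langle\mu_t,\varphi\rangle}]=e^{\langle\mu_0,\varphi_t\rangle}$ by independence. From $\nabla\varphi_s=N\nabla p_s*(e^{\varphi/N}-1)/(p_s*e^{\varphi/N})$ and $\|\nabla p_s\|_{L^1}\lesssim s^{-1/2}e^{-s}$ we get
\[
\|\varphi_s\|_\infty\lesssim\|\varphi\|_\infty,\qquad
\|\nabla\varphi_s\|_\infty\lesssim\|\varphi\|_{C^\alpha},\qquad
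\|\nabla\varphi_s\|_{C^\alpha}\lesssim s^{-1/2}e^{-s}\|\varphi\|_{C^\alpha}.
\]
In particular, $\|(\nabla\varphi_s)^2\|_{C^\alpha}\lesssim\|\nabla\varphi_s\|_\infty\|\nabla\varphi_s\|_{C^\alpha}\lesssim s^{-1/2}e^{-s}\|\varphi\|_{C^\alpha}^2$.

The real and imaginary parts of $K\varphi_s$ lie in $V_L$, so It\^o's formula gives
\[
\E[e^{\langle u_t,K\varphi\rangle}]-e^{\langle\mu_0,K\varphi_t\rangle}
=\frac1{2N}\int_0^t\E\Big[e^{\langle u_{t-s},K\varphi_s\rangle}\big\langle u_{t-s},(K\nabla\varphi_s)^2-K((\nabla\varphi_s)^2)\big\rangle\Big]\dd s .
\]
Both $(K\nabla\varphi_s)^2$ and $K((\nabla\varphi_s)^2)$ are uniformly within $CL^{-\alpha}s^{-1/2}e^{-s}\|\varphi\|_{C^\alpha}^2$ of $(\nabla\varphi_s)^2$. Since $u_{t-s}\in\mathcal P$, the right-hand side is at most $Ce^{C\|\varphi\|_\infty}N^{-1}L^{-\alpha}\|\varphi\|_{C^\alpha}^2$ in modulus.

It remains to remove $K$ from the two terms on the left. This costs $Ce^{C\|\varphi\|_\infty}$ times $\|\varphi-K\varphi\|_\infty+\|\varphi_t-K\varphi_t\|_\infty$. Duhamel's formula $\varphi_t=p_t*\varphi+\frac1{2N}\int_0^tp_{t-s}*(\nabla\varphi_s)^2\,\dd s$ shows that
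\[
\|\varphi_t-K\varphi_t\|_\infty\le\|\varphi-K\varphi\|_\infty+CN^{-1}L^{-\alpha}\|\varphi\|_{C^\alpha}^2.\qedhere
\]
\end{proof}

\begin{remark}
For $L\simeq N^{1/d}$ the second term in ii) is $O(N^{-1-\alpha/d})$. This is the dynamic error found in~\cite{DDP26} for densities bounded below, here without that assumption and without logarithms. The first term is a resolution error. It vanishes if $K\varphi=\varphi$ and is $O(L^{-\alpha})$ in general. The corresponding term in~\cite{DDP26} has an extra factor $N^{-1/2}$, because that model retains the unresolved modes of the initial density.
\end{remark}

We turn to interacting particles and nonlinear functionals. For a $\mathcal P$-valued path $\nu$ let
\begin{equation}\label{eq:cyl}
y(\nu)=\big(\langle\nu_{t_j},\varphi_j\rangle\big)_{j=1}^J,\qquad\Phi(\nu)=f(y(\nu)),
\end{equation}
with real $\varphi_j$. For a smooth real function $f$ on $[-1,1]^J$ set
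\[
|f|_l=\sum_{i=1}^l\ \sum_{j_1,\dots,j_i=1}^J\|\partial_{j_1}\cdots\partial_{j_i}f\|_\infty .
\]
Our constants will not depend on $J$, so time integrals are covered as limits of Riemann sums.

\begin{theorem}\label{thm:main}
Let $r,\alpha\ge1$ be integers, $T,A>0$ and $\sigma=\alpha+2d+3$. There is a constant $C$, depending only on $r,\alpha,d,T,A,U_1,U_2$, with the following property. Let $L^\alpha\ge N^{r+1}$, and let $u$ be an $L$-solution with $\Pi u_0=\Pi\mu_0$. Let $\Phi$ be as in~\eqref{eq:cyl}, with $t_j\in[0,T]$, $\|\varphi_j\|_{H^\sigma}\le1$ and $|f|_{2r+2}\le A$. Then
\[
\big|\log\E[e^{N\Phi(u)}]-\log\E[e^{N\Phi(\mu)}]\big|\le CN^{-r}.
\]
\end{theorem}

\begin{proof}
We reduce the claim to the free case, which is Proposition~\ref{prop:free}. Let $h_s=\Pi h[u_s]\in V_L$ and $c_L=-\frac12\Delta\Pi U_2(0)$. It\^o's formula for the quadratic polynomial $\mathcal H(\Pi u_s)$ reads
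\[
\dd\mathcal H(\Pi u_s)=\Big(\big\langle u_s,\tfrac12\Delta h_s-|\nabla h_s|^2\big\rangle+\frac{c_L}N\Big)\dd s+\dd M_s ,
\]
where $\dd[M]_s=\frac1N\langle u_s,|\nabla h_s|^2\rangle\dd s$ and $\dd[M,M(\varphi)]_s=\frac1N\langle u_s,\nabla h_s\cdot\nabla\varphi\rangle\dd s$. By Girsanov's theorem, $u$ is a free $L$-solution on $[0,T]$ under $\dd\mathbb Q=\exp(NM_T-\frac12N^2[M]_T)\,\dd\P$. Eliminating $M_T$ gives $\dd\P/\dd\mathbb Q=\exp(N\Gamma_L(u)+c_LT)$. Here $\Gamma_L$ is obtained from
\[
\Gamma(\nu)=\mathcal H(\nu_0)-\mathcal H(\nu_T)+\frac12\int_0^T\big\langle\nu_s,\Delta h[\nu_s]-|\nabla h[\nu_s]|^2\big\rangle\,\dd s
\]
by replacing $U_1,U_2$ with $\Pi U_1,\Pi U_2$. The same computation without $\Pi$ shows that the particle system has density $\exp(N\Gamma(\mu)+c_\infty T)$ with respect to independent Brownian motions, where $c_\infty=-\frac12\Delta U_2(0)$.

Changing a functional by $O(L^{-\alpha})$, uniformly over $\mathcal P$-valued paths, changes the logarithms in question by $O(NL^{-\alpha})=O(N^{-r})$. As the potentials are smooth, we may thus replace $(\Gamma_L,c_L)$ by $(\Gamma,c_\infty)$. It remains to compare $\log\E e^{N(\Phi+\Gamma)}$ for a free $L$-solution and for free particles. By~\eqref{eq:proj} we may also replace each $\varphi_j$ by $\Pi\varphi_j$.

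Both $\mathcal H(\nu)$ and the integrand in $\Gamma$ have the form $\langle\nu^{\otimes3},\kappa\rangle$ with a smooth $\kappa$. Expand $\kappa$ in products of three real trigonometric basis functions, each normalized in $H^\sigma$. The coefficients are absolutely summable, and we discard the terms with a factor outside $V_L$ at cost $O(L^{-\alpha})$. The remaining integrand is continuous in time along both processes, so the integral is the bounded limit of its Riemann sums.

With a Riemann sum in place of the integral, $\Phi+\Gamma$ has the form~\eqref{eq:cyl}, with test functions in $V_L$ and $|f|_{2r+2}\le A+C$ uniformly in the mesh. The variables with $t_j=0$ are deterministic and equal for both processes, so we freeze them. Proposition~\ref{prop:free} now applies, and dominated convergence concludes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
Let $0<\theta<1/(d+1)$ and $L=\lceil N^\theta\rceil$. For large $N$, let $u$ be given by the strong solution of~\eqref{eq:model} with $v_0=\Pi\mu_0$, for any regular initial configuration. Fix times $t_j\ge0$ and smooth $\varphi_j$ and $f$ in~\eqref{eq:cyl}. Then~\eqref{eq:intro-result} holds for every $r$, uniformly in the configuration. Moreover, let $S\subset\R^J$ be a Borel set, $S^\delta$ its $\delta$-neighborhood, and $\delta,b>0$. Then
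\[
\P(y(u)\in S)\le(1+CN^{-r})\big(\P(y(\mu)\in S^\delta)+e^{-bN}\big),
\]
and the same holds with $u$ and $\mu$ exchanged.
\end{corollary}

\begin{proof}
Take $\alpha\ge(2r+1)/\theta$ and rescale the $\varphi_j$. Theorem~\ref{thm:main} gives the second estimate in~\eqref{eq:intro-result}. For the first, apply the theorem with $2r$ in place of $r$ to $s\Phi/N$, where $s=N^{-r}$, and use $\log\E e^{s\Phi}=s\E\Phi+O(s^2)$. For the last claim, take a smooth $f\le0$ with $f=0$ on $S$ and $f=-b$ outside $S^\delta$.
\end{proof}

\begin{remark}
All bounds are uniform in $\mu_0$, so they extend to random initial configurations by conditioning. This includes the solutions of Theorem~\ref{thm:wp}~i), and i.i.d.\ particles with an arbitrary density. An irregular configuration, such as $N$ particles at one point, is a limit of regular ones. By synchronous coupling of the particle systems, the bounds persist if~\eqref{eq:model} is started from a sufficiently close regular configuration.
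\end{remark}

\section{Construction of the solution}\label{sec:wp}

We begin with the regularity of the closure.

\begin{lemma}\label{lem:density}
If $l\ge n$, the regular configurations of $l$ points form an open set of full measure, and $e(Y_1)+\dots+e(Y_l)$ has a density $q_l$. If $l>2dL(n+j)$, then $q_l\in C^j_c(\R^n)$.
\end{lemma}

\begin{proof}
The vectors $\partial_ie(z)$, for $z\in\T^d$ and $i\le d$, span $\R^n$, because a mean-zero polynomial with zero gradient vanishes. Choosing $n$ of them that form a basis gives one regular configuration. The map $x\mapsto\sum_ie(x_i)$ is real analytic, so it is a submersion on an open set of full measure. Hence the image of Lebesgue measure has a density.

If $P\in V_L$ satisfies $\partial^\beta P(z)=0$ for all $\beta\in\{0,\dots,2L\}^d$, then $P=0$, since a tensor product of Vandermonde matrices is invertible. Apply this to $P=\omega\cdot(e-e(z))$. It follows that for every $z$ and every unit vector $\omega$, some derivative of $\omega\cdot e$ of order between $1$ and $2dL$ is nonzero at $z$. In other words, the embedded torus $e(\T^d)$ has type at most $2dL$. The Fourier transform of a smooth measure on a compact submanifold of type at most $k$ is $O(|\omega|^{-1/k})$, see~\cite[Chapter~VIII, \S3.2, Theorem~2]{Ste93}. Therefore
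\[
\Big|\int_{\T^d}e^{i\omega\cdot e(z)}\,\dd z\Big|\le C_{L,d}\,|\omega|^{-1/(2dL)},\qquad\omega\in\R^n .
\]
The $l$-th power of this characteristic function is integrable against $(1+|\omega|)^j$ if $l>2dL(n+j)$, and Fourier inversion gives the claim.
\end{proof}

For $F\in C^2(\R^n)$ write $\phi_F=\sum_i\partial_iF(v)\,e_i$. The generator of~\eqref{eq:model} is
\begin{equation}\label{eq:gen}
\mathcal LF(v)=\Big\langle R[v],\ \tfrac12\Delta\phi_F-\nabla\Pi h[v]\cdot\nabla\phi_F+\frac1{2N}\sum_{i,j}\partial_i\partial_jF(v)\,\nabla e_i\cdot\nabla e_j\Big\rangle .
\end{equation}
Its coefficients are bounded on $\mathcal K$, and we set them to zero elsewhere.

\begin{lemma}\label{lem:ibp}
For $N>n$, $F\in C^2(\R^n)$ and $G\in C^1(\R^n)$,
\[
\int G\,\mathcal LF\,\pi\,\dd m=-\frac1{2N}\int a\nabla F\cdot\nabla G\,\pi\,\dd m .
\]
\end{lemma}

\begin{proof}
The operator $\mathcal L^N=\sum_i\big(\frac12\Delta_{x_i}-\nabla\Pi h[\mu_x](x_i)\cdot\nabla_{x_i}\big)$ is symmetric with respect to the probability measure $\pi^N(\dd x)\propto e^{-2N\mathcal H(\xi(x))}\dd x$, whose image under $\xi$ has density $\pi$. Integration by parts on $(\T^d)^N$ gives
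\[
\int(G\circ\xi)\,\mathcal L^N(F\circ\xi)\,\dd\pi^N=-\frac1{2N}\int\langle\mu_x,\nabla\phi_F\cdot\nabla\phi_G\rangle\,\dd\pi^N .
\]
By the chain rule, $\mathcal L^N(F\circ\xi)(x)$ is~\eqref{eq:gen} at $v=\xi(x)$, with $\mu_x$ in place of $R[v]$. Both integrands are thus linear in $\mu_x$ once $\xi(x)$ is given. The Gibbs weight is a function of $\xi$, so~\eqref{eq:cond} also holds under $\pi^N$. Conditioning on $\xi$ proves the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
i) Taking $G=1$ in Lemma~\ref{lem:ibp} shows that $\pi$ is a stationary weak solution of the forward equation of $\mathcal L$. The superposition principle (\cite[Theorem~2.6]{Fig08}, \cite[Theorem~2.5]{Tre16}) states that, for bounded Borel coefficients, every weakly continuous probability solution of the forward equation on $[0,T]$ is the family of marginals of a solution to the martingale problem. We obtain a solution with all marginals equal to $\pi$, and by concatenation one on $\R_+$.

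We disintegrate it with respect to the starting point and integrate against the law of $\xi(X_0)$, which is absolutely continuous with respect to $\pi$. The result solves the martingale problem with the required initial law. Its marginals are absolutely continuous with respect to $\pi$, hence concentrated on $D$, and its continuous paths stay in $\mathcal K$. The martingale representation theorem~\cite[Theorem~8.2]{DZ14} provides $W$ on an extended probability space.

ii) The assumption gives $N-1>2dL(n+2)$, so $q_{N-1}$, $q_N$ and $\pi$ belong to $C_c^2(\R^n)$. The open set $\{\pi>0\}$ lies in $\mathcal K$. The identity $\Pi R[v]=v$ holds almost everywhere on it, and by continuity everywhere. Hence $D=\{\pi>0\}$. If $x$ is regular, the submersion theorem shows that the preimage under $\xi$ of a small ball of radius $\eta$ around $\xi(x)$ has measure at least $c\eta^n$. Since $q_N$ is continuous, $\xi(x)\in D$.

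Every nonnegative $q\in C^2_c(\R^n)$ satisfies
\begin{equation}\label{eq:glaeser}
|\nabla q|^2\le2\|\nabla^2q\|_\infty\,q,
\end{equation}
because the quadratic Taylor upper bound for $q$ is nonnegative. Thus $\sqrt{q_{N-1}}$ is Lipschitz, and $v\mapsto\sqrt{R[v]}$ is locally Lipschitz from $D$ to $C(\T^d)$. So~\eqref{eq:model} has a pathwise unique strong solution up to the time $\zeta$ at which it reaches $\partial D$.

We show that $\zeta=\infty$. That a reversible diffusion of finite energy avoids the zeros of its invariant density is a known principle, compare~\cite{MZ85}. We give a direct proof for every starting point. The matrix $a(v)$ is positive definite on $D$: we have $a(v)\omega\cdot\omega=\int R[v]\,|\nabla(\omega\cdot e)|^2$, and for $\omega\ne0$ the analytic function $\nabla(\omega\cdot e)$ vanishes only on a null set. Hence $\mathcal L$ is locally uniformly elliptic on $D$, with $C^2$ coefficients.

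Exhaust $D$ by increasing smooth open sets $D_l\Subset D$, with exit times $\zeta_l$. The functions $g_l(v)=\E_v[e^{-\zeta_l}]$ solve $\mathcal Lg_l=g_l$ in $D_l$, and they decrease to $g(v)=\E_v[e^{-\zeta}]\in[0,1]$. By interior Schauder estimates, $g\in C^2(D)$ and $\mathcal Lg=g$.

Let $\vartheta$ be a smooth function with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. The cutoff $\vartheta_\eta=\vartheta(\pi/\eta)$ has compact support in $D$, so Lemma~\ref{lem:ibp} applies to $F=g$ and $G=\vartheta_\eta^2g$. Using Young's inequality, the boundedness of $a$, and~\eqref{eq:glaeser} for $\pi$, we find
\begin{align*}
\int\vartheta_\eta^2g^2\pi
&=-\frac1{2N}\int a\nabla g\cdot\nabla(\vartheta_\eta^2g)\,\pi
\le\frac1{2N}\int g^2\,a\nabla\vartheta_\eta\cdot\nabla\vartheta_\eta\,\pi\\
&\le\frac C{\eta^2}\int_{\{\eta\le\pi\le2\eta\}}|\nabla\pi|^2\pi
\le C'\operatorname{Leb}\{0<\pi\le2\eta\}.
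\end{align*}
Here $C,C'$ may depend on $N$ and $L$, but not on $\eta$. The right-hand side tends to $0$ as $\eta\to0$. Hence $g\equiv0$, and $\zeta=\infty$ almost surely for every starting point.

The regularity of $u$ follows from~\eqref{eq:R} and Lemma~\ref{lem:density}. Finally, Lemma~\ref{lem:ibp} says that $\mathcal L=\frac1{2N\pi}\nabla\cdot(\pi a\nabla)$ on $D$. The semigroups killed at $\zeta_l$ are therefore symmetric in $L^2(\pi)$, and so is their monotone limit, which is the semigroup of $v$.
\end{proof}

\section{Approximate duality for linear functionals}\label{sec:duality}

In this section and the next, the particles are free and $u$ is a free $L$-solution on $[0,T]$ with $\Pi u_0=\Pi\mu_0$. We assume
\[
L^\alpha\ge N^{r+1},\qquad t_j\in(0,T],\qquad\varphi_j\in V_L,\qquad\|\varphi_j\|_{H^\sigma}\le1,\qquad\sigma=\alpha+2d+3 .
\]
In particular $y(u),y(\mu)\in[-1,1]^J$. Constants may depend on $r,\alpha,d,T$ and on the parameters named in each statement, but not on $N,L,J,t_j,\varphi_j$ or $\mu_0$. For $\ell\in\C^J$ define
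\[
G^\ell_s=\sum_{j:\,t_j>s}\ell_j\varphi_j,\qquad\|\ell\|=\sup_{s\in[0,T]}\|G^\ell_s\|_{H^\sigma}\le|\ell|_1 .
\]
This seminorm detects cancellations between different times. We need it because the Gaussian vectors in Section~\ref{sec:nonlinear} are not bounded in $|\cdot|_1$ uniformly in $J$.

\begin{proposition}\label{prop:linear}
For every $\rho>0$ there are $\delta,C>0$ such that, if $\|\re\ell\|\le\rho$ and $\|\im\ell\|\le\delta$, then
\[
\big|\E[e^{N\ell\cdot y(u)}]-\E[e^{N\ell\cdot y(\mu)}]\big|\le CN^{-r}\,\E[e^{N\re\ell\cdot y(\mu)}].
\]
\end{proposition}

\begin{proof}
We first construct the dual function. Let $\beta$ be a Brownian motion started from $0$ at time $s$, and set
\[
w^\ell_s(z)=\E[e^{\Theta(z)}],\qquad\Theta(z)=\sum_{j:\,t_j>s}\ell_j\varphi_j(z+\beta_{t_j}).
\]
Applying It\^o's formula to each summand gives
\[
\Theta(z)=G^\ell_s(z)+\int_s^T\nabla G^\ell_t(z+\beta_t)\cdot\dd\beta_t+\frac12\int_s^T\Delta G^\ell_t(z+\beta_t)\,\dd t .
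\]
The same formula holds for all derivatives in $z$. Take $\delta\le1/2$, and note that $H^\sigma\subset C^{\alpha+d+3}$. Then each derivative of $\Theta$ of order at most $\alpha+d+1$ is a bounded term plus a martingale with bounded quadratic variation. It has exponential moments of all orders, bounded in terms of $\rho$. Hence $\|w^\ell_s\|_{C^{\alpha+d+1}}\le C$.

Jensen's inequality gives $\E e^{\re\Theta}\ge c>0$, and $\E|\im\Theta|^2\le C\delta^2$. For small $\delta$ we obtain
\[
\re w^\ell_s\ge\E e^{\re\Theta}-\E\big[e^{\re\Theta}|\im\Theta|\big]\ge c/2 .
\]
So the principal logarithm $\psi^\ell_s=\log w^\ell_s$ satisfies
\begin{equation}\label{eq:psi}
\sup_s\|\psi^\ell_s\|_{C^{\alpha+d+1}}\le C,\qquad\re\psi^\ell_s\le\psi_s^{\re\ell}.
\end{equation}
We have $\psi^\ell_T=0$, and $\partial_s\psi^\ell+\frac12\Delta\psi^\ell+\frac12(\nabla\psi^\ell)^2=0$ between the times $t_j$. At these times $\psi^\ell_{s-}=\psi^\ell_s+\sum_{t_j=s}\ell_j\varphi_j$. No multiple of $2\pi i$ appears, because the imaginary part of the sum is at most $2\delta\le1$. By independence of the particles,
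\begin{equation}\label{eq:exact}
\E[e^{N\ell\cdot y(\mu)}]=e^{N\langle\mu_0,\psi^\ell_0\rangle}.
\end{equation}

Now consider
\[
Z^\ell_s=\sum_{j:\,t_j\le s}\ell_j\langle u_{t_j},\varphi_j\rangle+\langle u_s,\Pi\psi^\ell_s\rangle .
\]
Since $\Pi\varphi_j=\varphi_j$, the jumps cancel and $Z^\ell$ is continuous. It starts at $Z^\ell_0=\langle\mu_0,\Pi\psi^\ell_0\rangle$ and ends at $Z^\ell_T=\ell\cdot y(u)$. By It\^o's formula,
\begin{equation}\label{eq:ito}
\E[e^{NZ^\ell_t}]=e^{NZ^\ell_0}+\frac N2\int_0^t\E\Big[e^{NZ^\ell_s}\big\langle u_s,(\nabla\Pi\psi^\ell_s)^2-\Pi((\nabla\psi^\ell_s)^2)\big\rangle\Big]\dd s .
\end{equation}
By~\eqref{eq:proj} and~\eqref{eq:psi}, and because $u_s\in\mathcal P$, the pairing in the integrand is bounded by the deterministic quantity $CL^{-\alpha}$. Recall that $NL^{-\alpha}\le N^{-r}$. For the real vector $\re\ell$, Gronwall's inequality and~\eqref{eq:exact} therefore give
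\[
\sup_s\E[e^{NZ_s^{\re\ell}}]\le C\,\E[e^{N\re\ell\cdot y(\mu)}].
\]
Positivity of $u_s$, together with~\eqref{eq:proj} and both parts of~\eqref{eq:psi}, yields $\re Z^\ell_s\le Z_s^{\re\ell}+CL^{-\alpha}$. So the same bound holds for $\E|e^{NZ^\ell_s}|$. We insert it in~\eqref{eq:ito} with $t=T$. Finally, we replace $Z^\ell_0$ by $\langle\mu_0,\psi^\ell_0\rangle$, which differs from it by $O(L^{-\alpha})$, and use~\eqref{eq:exact}.
\end{proof}

\section{From linear to nonlinear functionals}\label{sec:nonlinear}

We keep the assumptions of Section~\ref{sec:duality}.

\begin{proposition}\label{prop:free}
For every $A>0$ there is $C$ such that, if $|f|_{2r+2}\le A$, then
\[
\big|\log\E[e^{Nf(y(u))}]-\log\E[e^{Nf(y(\mu))}]\big|\le CN^{-r}.
\]
\end{proposition}

One could write $e^{Nf}$ as a superposition of complex exponentials, but cancellations would then destroy a relative error bound. We use a positive superposition to make $f$ concave. Oscillatory integrals are needed only near a saddle point, where the quantity to be estimated is of order one.

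\begin{proof}
We may assume $f(0)=0$, so that $|f|\le A$ on the cube. The left-hand side is then at most $2AN$, and we may assume that $N$ is large.

\smallskip\noindent\emph{Step 1: reduction to a concave function.}
Let $\lambda_j=\sum_i\|\partial_i\partial_jf\|_\infty$, so that $\sum_j\lambda_j\le A$, and set $f_c(y)=f(y)-\frac12\sum_j\lambda_jy_j^2$. Diagonal dominance gives
\begin{equation}\label{eq:concave}
0\le-\nabla^2f_c\le2\operatorname{diag}(\lambda).
\end{equation}
Moreover $|f_c|\le3A/2$ and $|\nabla f_c|_1\le2A$. Let $g$ have independent centered Gaussian coordinates with variances $\lambda_j/N$. Then
\[
e^{Nf(y)}=\E_g\big[e^{Nf_c(y)+Ng\cdot y}\big].
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:gauss}, the event $\{\|g\|>\rho\}$ contributes at most $2\exp(N(5A/2-\rho^2/(8A)))$, for every $y$ in the cube. Fix $\rho=\rho(A)$ so that this is at most $2e^{-(A+1)N}\le2e^{-N}e^{Nf(y)}$. It is therefore enough to prove, for each fixed $g$ with $\|g\|\le\rho$, that
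\begin{equation}\label{eq:goal}
\E\big[e^{Nf_c(y(u))+Ng\cdot y(u)}\big]=(1+O(N^{-r}))\,\E\big[e^{Nf_c(y(\mu))+Ng\cdot y(\mu)}\big].
\end{equation}

\smallskip\noindent\emph{Step 2: the saddle point.}
For $\ell\in\R^J$ let $\Lambda(\ell)=\frac1N\log\E[e^{N\ell\cdot y(\mu)}]$. Its gradient is the mean of $y(\mu)$ under a tilted law, so it lies in the cube. By Brouwer's theorem there is $\bar y\in[-1,1]^J$ with
\[
\bar y=\nabla\Lambda(\bar\ell),\qquad\bar\ell:=g+\nabla f_c(\bar y).
\]
Note that $\|\bar\ell\|\le\rho+2A$. Set $\eta=\sqrt N(y-\bar y)$ and
\[
Q(\eta)=N\big(f_c(y)-f_c(\bar y)-\nabla f_c(\bar y)\cdot(y-\bar y)\big).
\]
By~\eqref{eq:concave}, $-\sum_j\lambda_j\eta_j^2\le Q(\eta)\le0$. For $\nu\in\{u,\mu\}$ define the positive functional
\[
\tilde\E^\nu[F]=e^{-N\Lambda(\bar\ell)}\,\E\big[F\big(\sqrt N(y(\nu)-\bar y)\big)\,e^{N\bar\ell\cdot y(\nu)}\big].
\]
The two expectations in~\eqref{eq:goal} equal $\tilde\E^u[e^Q]$ and $\tilde\E^\mu[e^Q]$, up to a common positive factor.

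The functional $\tilde\E^\mu$ is the expectation for a probability measure under which the particles are still independent and $\eta$ is centered. Hence $\tilde\E^\mu[\eta_j^2]\le1$, and Jensen's inequality gives $\tilde\E^\mu[e^Q]\ge e^{-A}$. So it suffices to prove the absolute bound
\begin{equation}\label{eq:goal2}
\big|\tilde\E^u[e^Q]-\tilde\E^\mu[e^Q]\big|\le CN^{-r}.
\end{equation}

\smallskip\noindent\emph{Step 3: oscillating moments.}
Hoeffding's lemma gives $\tilde\E^\mu[e^{\zeta\cdot\eta}]\le e^{|\zeta|_1^2/2}$ for real $\zeta$. Let $p=4r^2$, and let $\delta$ be the constant of Proposition~\ref{prop:linear} for the radius $\rho+2A+1$. Take $\zeta\in\C^J$ with $|\zeta|_1\le p$ and $\gamma\in\R^J$ with $\|\gamma\|\le\delta\sqrt N/2$. For large $N$, that proposition applies to $\ell=\bar\ell+(\zeta+i\gamma)/\sqrt N$ and gives
\begin{equation}\label{eq:laplace}
\big|(\tilde\E^u-\tilde\E^\mu)[e^{(\zeta+i\gamma)\cdot\eta}]\big|\le CN^{-r}\,\tilde\E^\mu[e^{\re\zeta\cdot\eta}]\le CN^{-r}.
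\end{equation}
In particular $\tilde\E^\nu[e^{\pm\eta_j}]\le C$ for both $\nu$, so every moment of $\eta_j$ is bounded uniformly in $j$. Cauchy's formula on a polydisc, applied to~\eqref{eq:laplace}, shows for $0\le l\le p$ and arbitrary indices that
\begin{equation}\label{eq:osc}
\big|(\tilde\E^u-\tilde\E^\mu)[e^{i\gamma\cdot\eta}\eta_{j_1}\cdots\eta_{j_l}]\big|\le CN^{-r}.
\end{equation}

\smallskip\noindent\emph{Step 4: expansion.}
Let $S=-\nabla^2f_c(\bar y)$. Taylor's formula gives $Q(\eta)=-\frac12\eta\cdot S\eta+P(\eta)+\mathcal R(\eta)$, where
\[
P(\eta)=\sum_{l=3}^{2r+1}\frac{N^{1-l/2}}{l!}\nabla^lf(\bar y)[\eta,\dots,\eta]
\]
and
\[
|\mathcal R(\eta)|\le N^{-r}\sum_{j_1,\dots,j_{2r+2}}\|\partial_{j_1}\cdots\partial_{j_{2r+2}}f\|_\infty\,|\eta_{j_1}\cdots\eta_{j_{2r+2}}| .
\]
We combine the moment bounds of Step~3 with $|f|_{2r+2}\le A$ and the inequalities of Minkowski and H\"older. For every finite $s$ and both $\nu$, the $L^s(\tilde\E^\nu)$ norms of $P$ and $\mathcal R$ are then $O(N^{-1/2})$ and $O(N^{-r})$, respectively. Since $Q\le0$ and $\eta\cdot S\eta\ge0$, Taylor's formula for the exponential gives
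\[
\Big|e^Q-e^{-\eta\cdot S\eta/2}\sum_{l<2r}\frac{(P+\mathcal R)^l}{l!}\Big|\le|P+\mathcal R|^{2r}.
\]
Therefore
\[
\tilde\E^\nu\big[|e^Q-e^{-\eta\cdot S\eta/2}P^*(\eta)|\big]\le CN^{-r},\qquad P^*:=\sum_{l<2r}\frac{P^l}{l!}.
\]
The polynomial $P^*$ does not depend on $\nu$. Its degree is at most $p$, and the sum of the moduli of its coefficients is at most $C$.

Finally, write $e^{-\eta\cdot S\eta/2}=\E_\gamma[e^{i\gamma\cdot\eta}]$ with a centered Gaussian vector $\gamma$ of covariance $S$. On $\{\|\gamma\|\le\delta\sqrt N/2\}$ we apply~\eqref{eq:osc} to each monomial of $P^*$. By~\eqref{eq:concave} and Lemma~\ref{lem:gauss}, the complement has probability at most $3e^{-\delta^2N/(32A)}$, and there we use $\tilde\E^\nu[|P^*|]\le C$. This proves~\eqref{eq:goal2}.
\end{proof}

\section{The closure at high density}\label{sec:bulk}

The first part of the following proof adapts the degree argument of Bondarenko, Radchenko and Viazovska~\cite{BRV13} for spherical designs.

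\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
Let $G=bL$, where the integer $b\ge3$ will depend only on $d$. Enumerate the grid $G^{-1}\Z^d/\Z^d$ as $z_1,\dots,z_{G^d}$, with consecutive points being neighbors. For $P\in V_L$ with $\|\nabla P\|_{L^1}=1$, let $S_j$ be the supremum of $|\nabla^2P|$ over $|z-z_j|_\infty\le1/G$. We can write $\nabla^2P$ as the convolution of $\nabla P$ with the gradient of a smooth reproducing kernel for $V_L$, and this gradient is bounded by $CL^{d+1}(1+L|z|)^{-d-1}$. Hence $G^{-d}\sum_jS_j\le CL$. We fix $b$ so large that, for all such $P$,
\begin{equation}\label{eq:MZ}
\frac1{G^2}\sum_jS_j\le\frac18G^{d-1},\qquad
\frac12G^{d-1}\le\frac1G\sum_j|\nabla P(z_j)|\le\frac32G^{d-1}.
\end{equation}

Take $C_d=11b^d$. Then the weights $\omega_j=NG^{-d}v(z_j)$ are at least $11$. Since $G>2L$, we have $\sum_j\omega_jP(z_j)=N\langle v,P\rangle$ for all $P\in V_L$, and in particular $\sum_j\omega_j=N$. Set
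\[
n_j=\lfloor\omega_1+\dots+\omega_j\rfloor-\lfloor\omega_1+\dots+\omega_{j-1}\rfloor\ge10 .
\]
These integers sum to $N$, and the partial sums of $n_j-\omega_j$ are bounded by $1$. For $\|\nabla P\|_{L^1}=1$, summation by parts and~\eqref{eq:MZ} give
\[
\Big|\sum_jn_jP(z_j)-N\langle v,P\rangle\Big|\le\sum_{j<G^d}|P(z_{j+1})-P(z_j)|\le2G^{d-1}.
\]

For a mean-zero $P\in V_L$, define a configuration $x(P)$ by placing $n_j$ particles at $z_j$ and then displacing nine of them by
\[
d_j(P)=\frac1G\,\frac{\nabla P(z_j)}{|\nabla P(z_j)|\vee\frac18}.
\]
If $\|\nabla P\|_{L^1}=1$, then by~\eqref{eq:MZ}
\[
\sum_j\big(P(z_j+d_j(P))-P(z_j)\big)\ge\frac1G\sum_j\Big(|\nabla P(z_j)|-\frac18\Big)-\frac1{G^2}\sum_jS_j\ge\frac14G^{d-1}.
\]
Hence $N\langle\mu_{x(P)}-v,P\rangle\ge(\frac94-2)G^{d-1}>0$ on the boundary of the convex body $\{\|\nabla P\|_{L^1}\le1\}$. On this boundary, the linear homotopy between the identity and the continuous map $P\mapsto\Pi\mu_{x(P)}-v$ has no zero. So the map has degree one and vanishes at some $P$. The configuration $x(P)$ keeps a particle at every grid point. It is regular, because an element of $V_L$ that vanishes on the grid is zero.

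Now let $N\ge2d(2L+1)^{d+1}$. By the first part and Theorem~\ref{thm:wp}~ii), the compact set $\mathcal B=\{\min v\ge C_dL^d/N\}$ lies in the open set $D\cap\{\min v>0\}$. Choose a smooth cutoff $0\le\vartheta\le1$, compactly supported in that open set and equal to $1$ on $\mathcal B$. Define
\[
\tilde R[v]=\vartheta(v)v+(1-\vartheta(v))R[v].
\]
This is a probability density with projection $v$, and it is as regular as $R$. By a localized form of~\eqref{eq:glaeser}, its square root is locally Lipschitz in $v\in D$. The modified equation therefore has a unique strong solution up to the time $\zeta$ at which it reaches $\partial D$.

Its coefficients are bounded, so on $\{\zeta<\infty\}$ the solution converges to a point of $\partial D$. There is then a rational $s<\zeta$ after which it avoids the support of $\vartheta$. By pathwise uniqueness, it coincides on $[s,\zeta)$ with the solution of~\eqref{eq:model} started from $v_s$ at time $s$. Almost surely, none of these countably many solutions reaches $\partial D$. Hence $\zeta=\infty$.
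\end{proof}

\appendix
\section*{Appendix}
\section{A Gaussian maximal inequality}

We use the seminorm $\|\cdot\|$ of Section~\ref{sec:duality}.

\begin{lemma}\label{lem:gauss}
Let $g$ be a centered Gaussian vector in $\R^J$ with covariance at most $\operatorname{diag}(s_1,\dots,s_J)$, where $\sum_js_j\le s$. Then $\P(\|g\|>\rho)\le3e^{-\rho^2/(4s)}$ for all $\rho>0$.
\end{lemma}

\begin{proof}
It suffices to show $\E\exp(\|g\|^2/(4s))\le3$. By Jensen's inequality, adding an independent centered Gaussian vector can only increase this expectation. We may therefore assume that the $g_j$ are independent with variances $s_j$.

Order the indices by decreasing $t_j$. Each $G^g_t$ is then a partial sum of the independent symmetric vectors $g_j\varphi_j\in H^\sigma$. With $\Sigma=\sum_jg_j\varphi_j$, L\'evy's inequality gives $\P(\|g\|>\rho)\le2\P(\|\Sigma\|_{H^\sigma}>\rho)$. We can write $\|\Sigma\|_{H^\sigma}^2=\sum_i\kappa_i\gamma_i^2$, with independent standard normal $\gamma_i$ and $\kappa_i\ge0$ such that $\sum_i\kappa_i\le s$. By convexity, $\E\exp(\|\Sigma\|^2_{H^\sigma}/(4s))\le\E e^{\gamma_1^2/4}=\sqrt2$. Hence $\E\exp(\|g\|^2/(4s))\le2\sqrt2<3$.
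\end{proof}

\end{document}
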